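# On the ρ-property of S-terms and L-terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A combinator $X$ has the $\rho$-property if the sequence $X,\ XX,\ XXX,\dots$ repeats up to $\beta\eta$-equality. Ikebuchi and Nakano studied this property for terms built from $B$. They asked whether it is decidable for terms built from $S\equiv\lambda xyz.\,xz(yz)$ and for terms built from $L\equiv\lambda xy.\,x(yy)$. We answer both questions by complete classifications. No $S$-term has the $\rho$-property, as they expected, and up to equality exactly two $L$-terms have it. The first result rests on an acyclicity theorem: no $S$-term $M$ is $\beta\eta$-equal to an $S$-term $A_1(A_2(\dots(A_k\,M)))$ with $k\ge1$. In particular, no $S$-term has a fixed point among the $S$-terms. None of these results assumes normalizability.

*Keywords:* combinatory logic, S combinator, L combinator, lambda calculus.

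## Introduction

The 'starling' $S=\lambda xyz.\,xz(yz)$ and the 'lark' $L=\lambda xy.\,x(yy)$ both copy an argument and erase nothing [Smu85]. We call the terms built from one of them by application *$S$-terms* and *$L$-terms*, respectively. Write $X_{(k)}$ for the flat term $X\,X\cdots X$ with $k$ copies of $X$, associated to the left. Following Ikebuchi and Nakano [IN20], we say that $X$ has the *$\rho$-property* if $X_{(i)}=X_{(j)}$ for some $i\neq j$, where $=$ is $\beta\eta$-equality.

One might think that copying makes flat terms grow forever. This is what happens for $S$ itself, where $S_{(k+2)}=S\,S\,S_{(k)}$. But let $V=L(L(LL))$, $A=VV$ and $E=AA$. Three applications of $Lxy=x(yy)$ give $A=L(EE)$, and so
$$E=A\,A=L\,(EE)\,A=E\,E\,(AA)=E\,E\,E .$$
Thus $E$ has the $\rho$-property although no weak reduction step makes it smaller. For terms without normal forms, growth does not prove inequality.

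Ikebuchi and Nakano work with $B$-terms, all of which normalize. In their concluding section they raise the decidability of the $\rho$-property for $S$-terms and for $L$-terms, and state the expectation that no $S$-term has it. We settle both problems.

**Theorem A.** *No $S$-term has the $\rho$-property.*

**Theorem B.** *Let $V_2=L(LL)$, $V_3=L(L(LL))$ and $E_n=V_nV_n(V_nV_n)$. An $L$-term has the $\rho$-property if and only if it is equal to $E_2$ or to $E_3$. In particular, the property is decidable for $L$-terms.*

The main work is the following structural result, from which we derive Theorem A.

**Theorem C.** *For all $S$-terms $M,A_1,\dots,A_k$ with $k\ge 1$, we have $M\neq A_1(A_2(\dots(A_k\,M)))$.*

Section 1 collects facts on head reduction. Section 2 proves Theorem C, and Section 3 proves Theorems A and B. We do not settle Nakano's conjecture on $B$-terms. Section 4 shows that one proposed approach to it cannot work.

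The closest earlier results on $S$-terms concern weak reduction. Bergstra and Klop [BK79] showed that it has no cycles. Waldmann [Wal00] showed that it has no ground loops $M\to^+C[M]$ and that normalizability is decidable. A survey is [BEKW17]. These results exclude reductions, whereas Theorem C excludes conversions, including conversions under abstractions.

A recent preprint [WP26] decides weak conversion of $S$-terms. The idea of following the rightmost argument through a reduction appears there, and Imamura [Ima26] follows the rightmost leaf in his work on fixed-point combinators. We have seen only parts of [WP26] and claim no priority for the weak-equality case of Theorem C. The $\rho$-property is defined by $\beta\eta$-equality, which is strictly coarser on $S$-terms (Example 2.1), and most of our proof deals with this difference.

For $L$-terms, the equation $E_2E_2=E_2$ is due to Smullyan [Smu85], and the word problem was solved by Statman [Sta89]; see also [SW93]. Theorem B shows that Smullyan's solution of $XX=X$ is unique among $L$-terms up to equality.

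## 1. The ρ-property and head reduction

As in [IN20], we write $\rho(X)=(i,j)$ for the least positive $i$ and $j$ with $X_{(i)}=X_{(i+j)}$. Such an equation remains true if $i$ is increased or $j$ is replaced by a multiple.

Let $Z$ be $S$ or $L$. A *$Z$-expression* is built by application from *atoms*, namely $Z$ and variables. We write $\equiv$ for syntactic identity. *Weak reduction* is generated by $Sxyz\to xz(yz)$ or by $Lxy\to x(yy)$. It is confluent, and $=_w$ denotes the equality it generates. The *head steps* are
$$S\,x\,y\,z\,\bar r\to_h x\,z\,(y\,z)\,\bar r,\qquad L\,x\,y\,\bar r\to_h x\,(y\,y)\,\bar r ,$$
where $\bar r$ is a list of arguments. A head step is a *root step* if $\bar r$ is empty. Thus a head step of $A\,u$ is either a head step of $A$ or a root step.

An expression is a *value* if its head reduction ends in one of the forms $S$, $Sx$, $Sxy$, $L$, $Lx$. Otherwise it is *inert*. If $A$ is inert, then so is $A\,u$, and all head steps of $A\,u$ take place in $A$.

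We write $M\Rightarrow R$ if the $\lambda$-term corresponding to $M$ $\beta$-reduces to the $\lambda$-term $R$, and then call $R$ a *reduct* of $M$.

**Lemma 1.1.** *Two $Z$-expressions are equal if and only if they have a common reduct. Moreover, suppose $M\Rightarrow R$.*

1. *If $R$ is a variable, then $M\equiv R$.*
2. *If $R\equiv R_1R_2$, then $M\to_h^*A\,u$ for some $A$ and $u$ with $A\Rightarrow R_1$ and $u\Rightarrow R_2$.*
3. *If $R\equiv\lambda v.R_0$, where $v$ does not occur in $M$, then $M$ is a value and $M\,v\Rightarrow R_0$.*

*Proof.* In $S$ and $L$, every abstraction $\lambda v.t$ has the following property: $v$ occurs in $t$, and it occurs at least twice unless $t$ is an abstraction. Since nothing is erased, $\beta$-reduction preserves this property. Hence no reduct contains an $\eta$-redex, and the first assertion follows from the Church–Rosser theorem for $\beta\eta$.

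We next use the standardization theorem [Bar84, §11.4] in the following form. If $M\Rightarrow R$, then steps $(\lambda v.P)\,Q\,\bar r\to P[Q/v]\,\bar r$ lead from $M$ to a term that has the same outermost constructor as $R$ and whose immediate subterms reduce to those of $R$.

These steps follow the head reduction of $M$, with three (for $S$) or two (for $L$) of them for each head step. They reach a variable only if $M$ is that variable, and an abstraction only if $M$ is a value. Every application on the way has the form $P\,u$ with $M\to_h^*A\,u$ and $A\Rightarrow P$. This proves (1)–(3). ∎

**Lemma 1.2.** *An expression equal to a value is a value. If $A$ and $A'$ are inert and $A\,u=A'u'$, then $A=A'$ and $u=u'$.*

*Proof.* A value reduces to an abstraction. By Lemma 1.1 and confluence, so does every expression equal to it, and Lemma 1.1(3) applies. For the second assertion, a common reduct must be an application $R_1R_2$. Neither side has a root step, so Lemma 1.1(2) gives $A,A'\Rightarrow R_1$ and $u,u'\Rightarrow R_2$. ∎

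## 2. Checking inequivalence of S-terms

In this section, expressions are $S$-expressions. We arrange the expressions that arise on the right branch of a given expression along a line segment, and prove that no two of them are equal.

### 2.1. Equivalence over S-terms

We first observe that weak reduction does not capture equality.

**Example 2.1.** For all $a$ and $b$,
$$S\,(S\,(SS)\,b)\,(S\,a\,b)\;=\;S\,(S\,b\,(S\,a\,b))\,(S\,(SSa)\,b).$$
Indeed, when applied to a variable $v$, both sides weakly reduce to $b\,v\,u\,(v\,(bv)\,u)$, where $u\equiv a\,v\,(bv)$. For $a\equiv b\equiv S$, the two sides are distinct weak normal forms.

We therefore cannot compare $Sxy$ and $Sx'y'$ argument by argument. In the example, however, taking the last argument twice leads to $b$ on both sides. Lemma 2.7 will show that an agreement of this kind always occurs.

### 2.2. The spine of an expression

**Definition 2.2.** Write $M\equiv A_k(\dots(A_2(A_1\,a)))$, where $a$ is an atom and $k\ge0$. We define *positions* $p\in[0,k]$, each carrying an expression $M_p$, and intervals called *cells*, each carrying an expression called its *letter*.

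- The integers $0,\dots,k$ are positions, with $M_0\equiv a$ and $M_i\equiv A_iM_{i-1}$. The interval $[i-1,i]$ is a cell with letter $A_i$.
- If the letter of a cell $[p,q]$ head-reduces to $S\,x\,y$, then the cell is *split*. Its midpoint $m$ is a position with $M_m\equiv y\,M_p$. The left half $[p,m]$ is a cell with letter $y$, and the right half $[m,q]$ is a cell with letter $x\,M_p$.

A split cell remains a cell, and splitting may continue forever.

The *top* position $k$ carries $M$ itself, and only position $0$ carries an atom. For example, let $M\equiv S(Sa)\,b\,v$ with variables $a,b,v$. Its positions $0,\frac12,\frac34,1$ carry $v$, $bv$, $v(bv)$ and $M$. This reflects the reduction $M\to_h Sav(bv)\to_h a(bv)(v(bv))$.

**Lemma 2.3.** *Let $q>0$ be a position of $M$.*

1. *If $M_q\to_h^*A\,u$, then there is a cell $[p,q]$ whose letter head-reduces to $A$ and for which $u\equiv M_p$.*
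2. *If $M_q$ head-reduces to $S\,u$ or to $S\,x\,u$, then $u\equiv M_p$ for a position $p<q$ such that no position lies strictly between $p$ and $q$.*

*Proof.* The largest cell $[p,q]$ with right end $q$ has a letter $A_0$ with $M_q\equiv A_0M_p$. Head reduction works inside $A_0$ until, if ever, $A_0$ has become $Sxy$. The following root step gives $x\,M_p\,(y\,M_p)$. This is the letter of the right half applied to the expression at the midpoint. Repeating the argument proves (1).

In (2), the cell given by (1) has a letter whose head reduction ends in $S$ or $Sx$. So this cell is not split. ∎

**Definition 2.4.** The *descent* of $M$ is the finite or infinite sequence $M^0,M^1,\dots$ defined as follows. We put $M^0\equiv M$. If $M^i\to_h^*S\,x\,y$, we put $M^{i+1}\equiv y$ and call this a *binary step*. If $M^i\to_h^*S\,x$, we put $M^{i+1}\equiv x$ and call this a *unary step*. Otherwise $M^i$ is $S$ or is inert, and the descent stops. The *weight* of $M^i$ is the number of unary steps preceding it.

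We record three consequences of the definitions and Lemma 2.3(2).

- **(D1)** The descent of $M_q$ runs down through consecutive positions of $M$, starting from $q$.
- **(D2)** If two distinct cells have the same left end, then the letter of the smaller one is obtained from the letter of the larger one by one or more binary steps. Indeed, the smaller cell is an iterated left half of the larger.
- **(D3)** If $N$ is obtained from $M$ by $j\ge1$ binary steps and $v$ is a variable, then position $2^{-j}$ of $M\,v$ carries $N\,v$.

### 2.3. Descents under abstractions

Fix expressions $M$ and $N$. A variable is *new* if it occurs in neither of them. An expression is *pure* if it is built from new variables only, and it *ends new* if its rightmost atom is a new variable. The only reduct of a pure expression is itself.

We want to follow the descent of $M$ while $M$ is applied to new variables. For an expression $c$ and pure expressions $r_1,\dots,r_k$, define a set $\langle c;r_1,\dots,r_k\rangle$ as follows. For $k=0$ it is $\{c\}$. For $k\ge1$ it consists of the expressions
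$$G_1(G_2(\dots(G_m\,(U\,r_k))))\tag{1}$$
where $m\ge0$, $U\in\langle c;r_1,\dots,r_{k-1}\rangle$, and every $G_i$ ends new. When $k\ge1$, every member is an application and ends new.

**Lemma 2.5.** *Let $T\in\langle c;r_1,\dots,r_k\rangle$ and $T\to_hT'$. Then one of the following holds.*

- *(a) $T'\in\langle c';r_1,\dots,r_k\rangle$, where $c'\equiv c$ or $c\to_hc'$.*
- *(b) $k\ge1$, $c\equiv Sxy$ and $T'\in\langle y;r_1,\dots,r_k\rangle$.*
- *(c) $k\ge2$, $c\equiv Sx$ and $T'\in\langle x;\,r_2,\ r_1r_2,\ r_3,\dots,r_k\rangle$.*
- *(d) $k\ge3$, $c\equiv S$ and $T'\in\langle r_2;r_3,\dots,r_k\rangle$.*

*Proof.* We use induction on $k$. For $k=0$, (a) holds. Let $k\ge1$ and write $T$ as in (1).

Suppose $m\ge1$. Then $T\equiv G_1W$ with $W$ in the same set as $T$. A step inside $G_1$ keeps its rightmost atom. A root step has $G_1\equiv Sxy$ and gives $xW(yW)$, where both $xW$ and $y$ end new. In either case (a) holds.

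Suppose $m=0$, so that $T\equiv U\,r_k$. For a step inside $U$, we use the induction hypothesis. Otherwise $U\equiv Sxy$ and $T'\equiv x\,r_k\,(y\,r_k)$. If $k=1$, this is (b).

If $k\ge2$, write $U$ in the form (1) as well. If that form has $m\ge1$, then $y\in\langle c;r_1,\dots,r_{k-1}\rangle$, and (a) holds. Otherwise $y\equiv r_{k-1}$ and $Sx\in\langle c;r_1,\dots,r_{k-2}\rangle$. For $k=2$ we get $T'\equiv x\,r_2\,(r_1r_2)$, which is (c).

For $k\ge3$, note that $S$ does not end new. Hence $x\equiv r_{k-2}$ and $S\in\langle c;r_1,\dots,r_{k-3}\rangle$. This forces $k=3$ and $c\equiv S$. Then $T'\equiv r_1r_3(r_2r_3)$, which is (d). ∎

**Lemma 2.6.** *If $c$ contains no new variable and $k\le2$, then no member of $\langle c;r_1,\dots,r_k\rangle$ has a pure reduct.*

*Proof.* Take a counterexample $T\Rightarrow R$ with $R$ smallest. Reduction creates no free variables, so $k\ge1$. Then $T$ is an application, and by Lemma 1.1 we have $R\equiv R_1R_2$ and $T\to_h^*A\,u$ with $A\Rightarrow R_1$ and $u\Rightarrow R_2$.

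Case (d) of Lemma 2.5 cannot occur. So $A\,u\in\langle c';r'_1,\dots,r'_k\rangle$ for some $c'$ without new variables. Either $u$ belongs to this set, or $A\in\langle c';r'_1,\dots,r'_{k-1}\rangle$. Each gives a smaller counterexample. ∎

The next lemma is the key to the proof. Its idea is that each unary step replaces the pair $(r_1,r_2)$ by $(r_2,r_1r_2)$. The number of unary steps can therefore be read from a common reduct.

**Lemma 2.7.** *Suppose $M$ and $N$ have a common reduct $R$ that is an abstraction. Then their descents have members $M^i$ and $N^j$ of equal weight such that either $M^i\equiv N^j\equiv S$, or $M^i$ and $N^j$ have a common reduct smaller than $R$.*

*Proof.* A *state* is a tuple $(w;b_1,\dots,b_k)$ in which $w\ge0$ is an integer, $k\ge1$, $b_1$ is pure, and $b_2,\dots,b_k$ are new variables. When $k\ge2$, put
$$f_0\equiv b_1,\qquad f_1\equiv b_2,\qquad f_{n+2}\equiv f_n\,f_{n+1}.$$
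The expressions $f_1,f_2,\dots$ strictly increase in size, so $f_{n+1}$ determines $n$.

An *$M$-expansion* for this state is an expression $T$ of one of two types.

- **Type I.** $T\in\langle c;f_n,f_{n+1},b_3,\dots,b_k\rangle$, where $M^i\to_h^*c$ for some $M^i$ of weight $w+n$. For $k=1$, this is to be read as $n=0$ and $T\in\langle c;b_1\rangle$.
- **Type II.** $k\ge3$, the descent of $M$ reaches $S$ with weight $w+n$, and $T\in\langle f_{n+1};b_3,\dots,b_k\rangle$.

We define $N$-expansions in the same way. By Lemma 2.5, the expansions for a fixed state are closed under head steps. For type I, cases (a) and (b) keep $n$, case (c) increases $n$ by one, and case (d) leads to type II. For type II, only case (a) occurs, and $f_{n+1}$ is unchanged. Every expansion is an application, so none reduces to a variable.

*Claim.* If an $M$-expansion $T$ and an $N$-expansion $T'$ for the same state have a common reduct $Q$, then the conclusion of the lemma holds with $Q$ in place of $R$.

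We prove the claim by induction on the size of $Q$. If $Q\equiv\lambda v.Q_0$, we may take $v$ new and absent from $T$ and $T'$. Then $Tv$ and $T'v$ are expansions for $(w;b_1,\dots,b_k,v)$ with common reduct $Q_0$, and the induction hypothesis applies.

Let $Q\equiv Q_1Q_2$. After head reduction we may assume $T\equiv A\,u$ and $T'\equiv A'u'$, with $A,A'\Rightarrow Q_1$ and $u,u'\Rightarrow Q_2$. Fix presentations of $T$ and $T'$ in the form (1), and let $n$ and $n'$ be their parameters. Say that $T$ *turns right* if $m\ge1$; then $u$ is an expansion for the same state. Otherwise $T$ *turns left*; then $u$ is pure, and $Q_2\equiv u$.

The two expansions turn the same way. Indeed, suppose $T$ turns left and $T'$ turns right. If $k\ge3$, the expansion $u'$ reduces to the variable $b_k$, which is impossible. If $k\le2$, the pure reduct $Q_2$ of $u'$ contradicts Lemma 2.6.

If both turn right, we apply the induction hypothesis to $u$, $u'$ and $Q_2$. If both turn left, there are four cases.

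- (i) $k=1$. Then $A$ and $A'$ come by head reduction from members $M^i$ and $N^j$ of weight $w$. These members have the common reduct $Q_1$.
- (ii) $k=2$. Then $f_{n+1}\equiv Q_2\equiv f_{n'+1}$, so $n=n'$. Hence $A$ and $A'$ are expansions for the state $(w+n;f_n)$, and the induction hypothesis applies to $Q_1$.
- (iii) $k\ge4$, or $k=3$ and both have type I. Then $A$ and $A'$ are expansions for $(w;b_1,\dots,b_{k-1})$, and the induction hypothesis applies to $Q_1$.
- (iv) $k=3$ and one of them, say $T$, has type II. Then $Q_1\equiv A\equiv f_{n+1}$ is pure. By Lemma 2.6 applied to $A'$, the expansion $T'$ cannot have type I. So $Q_1\equiv f_{n'+1}$ and $n=n'$. Both descents reach $S$ with weight $w+n$.

This proves the claim. Finally, write $R\equiv\lambda v.R_0$ with $v$ new. The expressions $Mv$ and $Nv$ are expansions for the state $(0;v)$ with common reduct $R_0$, so the claim gives the lemma. ∎

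### 2.4. Absence of fixed points

**Theorem 2.8.** *If $p$ and $q$ are distinct positions of an $S$-expression $M$, then $M_p\ne M_q$.*

*Proof.* Suppose not. Choose $M$, positions $p<q$, and a common reduct $R$ of $M_p$ and $M_q$, with $R$ as small as possible. Then the following holds.

> $(*)$ In any expression, two positions whose expressions have a common reduct smaller than $R$ coincide.

Since $q>0$, the expression $M_q$ is an application, so $R$ is not a variable.

Suppose $R\equiv R_1R_2$. Then $p>0$. Lemmas 1.1(2) and 2.3(1) give cells $[p',p]$ and $[q',q]$, with letters $A$ and $A'$, such that
$$A,A'\Rightarrow R_1\qquad\text{and}\qquad M_{p'},M_{q'}\Rightarrow R_2 .$$
By $(*)$, we have $p'=q'$. By (D2) and (D1), $A$ is carried by a position of $A'$ below the top. This contradicts $(*)$ for the expression $A'$.

Suppose $R\equiv\lambda v.R_0$, where $v$ does not occur in $M$. We apply Lemma 2.7 to $M_p$ and $M_q$. By (D1), it gives a position $p'\le p$ on the descent from $p$ and a position $q'\le q$ on the descent from $q$, reached with equal weights. Either both carry $S$, and so both are $0$, or their expressions have a common reduct smaller than $R$. In either case $p'=q'$.

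The descent from $q$ skips no position. So it passes through $p$, and from there it coincides with the descent from $p$. As the weights are equal, all steps from $q$ to $p$ are binary. By (D3), $M_p\,v$ is carried by a position of $M_q\,v$ below the top. Both expressions reduce to $R_0$, which contradicts $(*)$. ∎

*Proof of Theorem C.* In $A_1(\dots(A_k\,M))$, the term $M$ is carried by an integer position below the top. Apply Theorem 2.8. ∎

## 3. Results on the ρ-property

### 3.1. S-terms do not have the ρ-property

We first show that the flat terms of every $S$-term other than $S$ quickly become inert. Non-normalization of $S$-terms is analysed in general in [Wal00]. The statement about head reduction that we need has a short direct proof.

The *combs* are the terms $C_0\equiv S$ and $C_{n+1}\equiv S\,C_n$. Any other $S$-term is *wide*. Thus $y\,u$ is wide if $u$ is wide or $y\not\equiv S$. A head step always produces a term with at least two arguments. So a value is $S$, or has the form $Sx$, or head-reduces to some $Sab$.

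**Lemma 3.1.** *Let $A\to_h^*S\,a\,b$, let $u$ be wide, and suppose that $A\,u$ is a value. Then $a$ is a comb, and $A\,u\to_h^*S\,a'b'$ with $a'$ wide.*

*Proof.* We use induction on the length of the head reduction of $A\,u$. We have $A\,u\to_h^+a\,u\,(b\,u)$. Hence $a$, $au$ and $au(bu)$ are values with shorter head reductions, and $bu$ is wide.

If $a\equiv S$, we take $a'\equiv u$. If $a\equiv Sa_1$, we apply the induction hypothesis to $Sa_1u$ and $bu$. It shows that $a_1$ is a comb, so $a$ is one too, and it provides $a'$.

The remaining case is $a\to_h^*Sa_1b_1$. The hypothesis for $a$ and $u$ gives $au\to_h^*Sa_2b_2$ with $a_2$ wide. The hypothesis for $au$ and $bu$ says that $a_2$ is a comb. So this case does not occur. ∎

Call $A$ *rich* if $A\to_h^*Sab$ with $a\not\equiv S$ and $b\not\equiv S$.

**Lemma 3.2.** *If $A$ is rich or inert and $u'$ is wide, then $A\,u\,u'$ is inert for every $S$-term $u$.*

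*Proof.* Suppose $Auu'$ is a value. Then $A$ is rich, and $Au\to_h^*au(bu)$ is a value. The value $au$ has at least two arguments, and $bu$ is wide. Lemma 3.1 gives $Au\to_h^*Sa'b'$ with $a'$ wide. Applied to $Au$ and $u'$, the same lemma says that $a'$ is a comb, a contradiction. ∎

**Lemma 3.3.** *If $X$ is an $S$-term other than $S$, then $X_{(5)}$ is inert.*

*Proof.* Let $X$ be wide, and suppose $X_{(5)}$ is a value. Then $X_{(3)}$ is a value with at least two arguments. Lemma 3.1 gives $X_{(4)}\to_h^*Sa'b'$ with $a'$ wide. Applied to $X_{(4)}$ and $X$, it says that $a'$ is a comb, a contradiction.

Let $X\equiv SS$. Then $X_{(3)}\to_hS\,X\,(XX)$ is rich. Moreover,
$$X_{(4)}\to_h^*S\,X_{(3)}\,(X\,X_{(3)}),\qquad X_{(5)}\to_h^*X_{(3)}\,X\,(X\,X_{(3)}\,X),$$
and Lemma 3.2 applies.

Finally, let $X\equiv S\,C_n$ with $n\ge1$. Put $w_0\equiv X$, $w_1\equiv XX$ and $w_{i+2}\equiv w_iw_{i+1}$. For $i\ge1$, the term $w_i$ has at least two arguments and is wide. Since $C_{j+1}w_iw_{i+1}\to_hC_jw_{i+1}w_{i+2}$, we have
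$$X_{(3)}\to_hC_n\,w_0\,w_1\to_h^*S\,w_n\,w_{n+1},\qquad X_{(4)}\to_h^*w_n\,X\,(w_{n+1}X).$$
The terms $w_1\equiv SC_nX$ and $w_2\equiv SC_nw_1$ are rich. Suppose $i\ge3$ and $w_i\equiv w_{i-2}w_{i-1}$ is a value. By Lemma 3.1, it head-reduces to $Sa'b'$ with $a'$ wide. Also $b'$ is an application, because a root step has occurred. So $w_i$ is rich.

Thus $w_n$ is rich or inert. By Lemma 3.2, $X_{(4)}$ is inert, and hence so is $X_{(5)}$. ∎

*Proof of Theorem A.* Suppose $X_{(i)}=X_{(i+j)}$ with $j\ge1$. We may assume $i\ge5$.

Let $X\equiv S$. Induction on $k$ gives $S_{(k+2)}=SS\,S_{(k)}$. Hence $S_{(i)}=S_{(i+2j)}=SS(\dots(SS\,S_{(i)}))$, contrary to Theorem C.

Let $X\not\equiv S$. By Lemma 3.3, there is a least $k\le5$ for which $X_{(k)}$ is inert. Cancelling $i-k$ arguments by Lemma 1.2, we obtain
$$X_{(k)}=X_{(k+j-1)}\,X .$$
For $k=1$, this contradicts Theorem C. For $k>1$, the term $X_{(k-1)}$ is a value and $X_{(k-1)}X$ is not. Hence $X_{(k-1)}\to_h^*Sxy$ for some $x$ and $y$, and
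$$x\,X\,(y\,X)=X_{(k+j-1)}\,X .$$
Since $X_{(k+j-1)}$ is inert, a common reduct has the form $R_1R_2$ with $X\Rightarrow R_2$. By Lemma 1.1(2), we also have $xX(yX)\to_h^*A\,u$ with $u\Rightarrow R_2$. So $X=u$.

A head step either keeps the last argument $z$ or replaces it by a term $y'z$. Therefore $u\equiv A_1(\dots(A_m(y\,X)))$ for some $m\ge0$. This again contradicts Theorem C. ∎

### 3.2. L-terms having the ρ-property

Put $u^{[0]}\equiv u$ and $u^{[k+1]}\equiv u^{[k]}u^{[k]}$. Write $L^kc$ for $L(L(\dots(L\,c)))$ with $k$ leading copies of $L$. Then
$$(L^kc)\,u\to_h^*c\;u^{[k]}.\tag{2}$$
In contrast to Example 2.1, the two equalities agree for $L$.

**Lemma 3.4.** *For $L$-expressions, $M=N$ if and only if $M=_wN$. In particular, $Lx=Lx'$ implies $x=x'$.*

*Proof.* We show by induction on a common reduct $R$ that $M=_wN$. If $R$ is a variable or an application, this follows from Lemma 1.1 and the induction hypothesis.

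If $R\equiv\lambda v.R_0$ with $v$ fresh, the induction hypothesis gives $Mv=_wNv$. Every weak reduction of $Mv$ ends in an expression $M'v^{[k]}$ such that $M$ weakly reduces to $L^kM'$. The same holds for $N$. By confluence, $M$ and $N$ weakly reduce to the same $L^kM'$.

The converse is clear, and the last assertion follows from confluence of weak reduction. ∎

Let $V_n\equiv L^nL$ and $E_n\equiv V_n^{[2]}$. When $n$ is fixed, we write $a_k$ for $V_n^{[k]}$, so that $E_n\equiv a_2$. By (2),
$$a_1\to_h^*L\,a_n,\qquad a_2\to_h^*L\,a_n\,a_1\to_ha_n\,a_2 .\tag{3}$$
For $n\ge2$, the term $a_n$ is $E_n$ applied to the $n-2$ arguments $a_2,\dots,a_{n-1}$. Hence
$$E_n\to_h^+E_n\;\underbrace{a_2\,a_3\cdots a_{n-1}}_{n-2}\;a_2\qquad(n\ge2).\tag{4}$$
So $E_n$ is inert, and so is every $a_k$ with $k\ge2$. In particular, $E_2=E_2E_2$ and $E_3=E_3E_3E_3$.

**Lemma 3.5.** *If $n\ge3$, then $E_nE_n\ne E_n$.*

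*Proof.* Let $\mathcal A_k$ be the set of terms to which $a_k$ weakly reduces. By Lemma 1.2, the members of $\mathcal A_1$ are values, and those of $\mathcal A_k$ are inert for $k\ge2$. Applying sets elementwise, we have
$$\mathcal A_1\subseteq\bigcup_{j=0}^nV_j\,\mathcal A_{n-j},\qquad
\mathcal A_2\subseteq\mathcal A_1\mathcal A_1\cup\mathcal A_n\mathcal A_2,\qquad
\mathcal A_k\subseteq\mathcal A_{k-1}\mathcal A_{k-1}\quad(k\ge3).$$
Indeed, each right-hand side contains the corresponding $a_k$ and is closed under weak reduction. The only root steps to check are $V_j\,t\to V_{j-1}(tt)$ with $j\ge1$, and $L\,t\,u\to t\,(uu)$ with $t\in\mathcal A_n$ and $u\in\mathcal A_1$.

Define $\nu(t)=\nu(A)+1$ if $t\equiv A\,u$ with $A$ inert, and $\nu(t)=0$ otherwise. By the inclusions and induction on $t$, every $t\in\mathcal A_k$ with $k\ge2$ has $\nu(t)$ congruent to $k-2$ modulo $n-1$. Since $n-1\ge2$, the sets $\mathcal A_2$ and $\mathcal A_3$ are disjoint. Lemma 3.4 and confluence give $a_2\ne a_3$. ∎

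Consequently $\rho(E_2)=(1,1)$ and $\rho(E_3)=(1,2)$. In particular, $E_2\neq E_3$.

### 3.3. L-terms not having the ρ-property

Call a term *root-active* if its head reduction has infinitely many root steps. Such a term $H$ is inert, and it is not equal to any $A\,u$ with $A$ inert. Otherwise a common reduct would give $H\to_h^*A'u'$ with $A'=A$. But $A'$ is a value because another root step follows, which contradicts Lemma 1.2.

Let $\mathcal K$ be the set of $L$-terms equal to some $H\,N_1\cdots N_r$, where $r\ge0$ and $H$ is either root-active or $E_n$ with $n\ge2$. Its members are inert, and it is closed under adding arguments.

**Lemma 3.6.** *For every $L$-term $X$, we have $X_{(5)}\in\mathcal K$.*

*Proof.* Call an $L$-term *tame* if it is of one of the following kinds.

- (i) It is equal to some $V_k$.
- (ii) It is equal to some $L^kc$ with $k\ge0$ and $c\in\mathcal K$.
- (iii) For every $k$, it is equal to a term of the form $L^kc$.

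If $A$ is of kind (ii) or (iii), then $A\,u\in\mathcal K$ for every $u$. For kind (ii), this follows from (2). For kind (iii), Lemmas 1.2 and 3.4 give $A\to_h^*Lx$ with $x$ again of kind (iii). So $A\,u$ reaches $x\,(uu)$ by a root step, and repeating this shows that $A\,u$ is root-active.

Next, if $u$ is tame, then so is every $u^{[k]}$. For kinds (ii) and (iii), we have $u^{[k]}\in\mathcal K$ for $k\ge1$. For $u=V_n$, there are three cases.

- If $n\ge2$, then $a_k\in\mathcal K$ for $k\ge2$, and $a_1=L\,a_n$ is of kind (ii).
- If $n=1$, then $a_1=L\,a_1$ by (3). So $a_1$ is of kind (iii), and $a_k\in\mathcal K$ for $k\ge2$.
- If $n=0$, then $u^{[1]}=V_1$, and the previous case applies.

Now every $L$-term is tame, by induction on its structure. The term $L\equiv V_0$ is tame. If $A$ and $u$ are tame, then either $A\,u\in\mathcal K$, or $A=V_k$ and $A\,u=L\,u^{[k]}$. The latter term is tame because prefixing $L$ preserves each kind.

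It remains to find $k\le4$ such that $X_{(k)}$ is of kind (ii) or (iii). If $X$ is of one of these kinds, take $k=1$. If $X=V_n$ with $n\ge1$, then $X_{(2)}=a_1$, and we take $k=2$. If $X=L$, then $X_{(2)}=V_1$, $X_{(3)}=V_2$, and $X_{(4)}=L\,(V_1V_1)$ is of kind (iii). ∎

*Proof of Theorem B.* The "if" part follows from (4). Conversely, suppose $X_{(i)}=X_{(i+j)}$ with $j\ge1$. We may assume $i\ge5$. By Lemma 3.6, $X_{(i)}$ is inert and equals some $H\,N_1\cdots N_r$ as in the definition of $\mathcal K$. For every multiple $s$ of $j$, we have $H\,N_1\cdots N_r=X_{(i+s)}$. For large $s$, cancelling $r$ arguments by Lemma 1.2 gives
$$H=X_{(i+s-r)} .$$
The right-hand side is an inert term applied to $X$, so $H$ is not root-active. Hence $H\equiv E_n$ for some $n\ge2$.

Take $s\ge r+n$, replace $H$ by the right-hand side of (4), and cancel $n-1$ further arguments. Each of them is equal to $X$. The last one gives $X=a_2\equiv E_n$. If $n\ge4$, we also get $X=a_3\equiv E_nE_n$, contrary to Lemma 3.5. Therefore $X=E_2$ or $X=E_3$.

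Statman [Sta89] proved that weak equality of $L$-terms is decidable. By Lemma 3.4, we can therefore decide whether $X$ equals $E_2$ or $E_3$. ∎

Theorems A, B and C also hold for weak equality. For $S$-terms, weak equality implies $\beta\eta$-equality, and for $L$-terms the two coincide.

## 4. Possible approaches to B-terms

Nakano's conjecture [IN20] says that a $B$-term has the $\rho$-property exactly when it is equal to a monomial $B^nB$. Our arguments do not carry over to it, because they depend on inert terms and no $B$-term is inert.

For the "only if" part, the section on possible approaches in [IN20] suggests looking for a measure that always increases when a non-monomial is applied on the right. No such measure exists.

**Proposition 4.1.** *There are a $B$-term $P$ and non-monomials $Y$ and $Y'$ with $P\,Y\,Y'\,Y=P$.*

*Proof.* Write $[n_1,\dots,n_k]$ for $(B^{n_1}B)\circ\dots\circ(B^{n_k}B)$. By [IN20], every $B$-term is equal to a unique weakly decreasing list, and application is computed as follows.

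1. Add one to each entry of the second list and append it to the first.
2. Sort by replacing adjacent entries $m,n$ with $m<n$ by $n+1,m$.
3. Delete the zeros and subtract one from each remaining entry.

Take $Y=[0,0]$, $Y'=[1,1]$ and $P=[12,12,9,9,6,6,3,3,0,0,0,0,0,0]$. Then
$$\begin{aligned}
P\,Y&=[14,14,11,11,8,8,5,5,2,2],\\
P\,Y\,Y'&=[13,13,10,10,7,7,4,4,1,1,1,1],\\
P\,Y\,Y'\,Y&=[12,12,9,9,6,6,3,3,0,0,0,0,0,0]=P .
\end{aligned}$$
∎

A proof of the conjecture along these lines must therefore use more than the fact that each applied term is a non-monomial.

## 5. Concluding remark

We have determined which $S$-terms and which $L$-terms have the $\rho$-property. Table 1 lists the results.

| Terms | Having the $\rho$-property | Not having it |
|---|---|---|
| $S$-terms | none | all |
| $L$-terms | those equal to $E_2$, with $\rho=(1,1)$; those equal to $E_3$, with $\rho=(1,2)$ | all others |

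*Table 1. The $\rho$-property of $S$-terms and $L$-terms.*

Theorem C says that an $S$-term is never equal to a proper subterm on its right branch. We do not know whether an $S$-term can be $\beta\eta$-equal to a proper subterm in some other position. A negative answer would extend Waldmann's theorem on ground loops from weak reduction to $\beta\eta$-conversion.
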